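\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\def\co{\colon\thinspace}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\SLt}{\widetilde{SL_2(\bR)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Recognizing geometric 3--manifold groups]{A short proof that geometric 3--manifold groups are recursive modulo the word problem}
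\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Adyan--Rabin theorem, no algorithm can tell from a finite presentation whether a group is the fundamental group of a closed geometric 3--manifold. Groves, Manning and Wilton showed that this can be decided once a solution to the word problem is supplied. We give a short proof of their theorem, for all eight geometries and with no orientability assumption. It rests on Tarski's theorem and on classical facts about discrete groups and 3--manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Very little about a group can be computed from a finite presentation. Even triviality is undecidable, by the work of Adyan and Rabin \cite{Adyan,Rabin}. Triviality is easy to decide if one can solve the word problem in the group, and it is natural to ask which other properties become decidable with the same help.

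Groves and Wilton showed that being free and being a limit group are two such properties \cite{GW}. Following an idea of Casson, Manning used a solution to the word problem to decide whether a closed orientable triangulated 3--manifold is hyperbolic \cite{Manning}. Groves, Manning and Wilton then proved the following theorem \cite{GMW}, whose input is an arbitrary finitely presented group.

\begin{theorem}\label{t:intro}
Given a finite presentation of a group $G$ and a solution to its word problem, one can decide whether $G$ is the fundamental group of a closed geometric 3--manifold and, if it is, find the geometry.
\end{theorem}

A precise statement is Theorem \ref{t:main} below. The proof in \cite{GMW}, which is the only one we know of, uses Makanin's theorem, the enumeration of limit groups, the isomorphism problems for limit groups and for nilpotent groups, an effective form of Selberg's Lemma, and Manning's algorithm. It also passes through a theorem on finite extensions of 3--manifold groups, which depends on Geometrization, Mostow Rigidity, the Convergence Group Theorem and a theorem of Zimmermann. The purpose of this paper is to give a proof that needs none of these.

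Geometric 3--manifold groups can be enumerated, so the task is to certify that a group is \emph{not} one of them. Three observations make this short. First, if $G$ is a closed hyperbolic 3--manifold group, or is Seifert fibred over a hyperbolic orbifold, then its discrete cocompact actions on $\bH^3$ or $\bH^2$ fill whole connected components of a semialgebraic set. It is therefore enough to examine one point of each component. Second, we never have to verify that an action is cocompact. A nontrivial group that acts freely and properly on $\bR^3$ with noncompact quotient has a presentation with more generators than relators, and a search will find it. Third, the Seifert construction makes $G$ itself act on $\bR^3$, so no theorem about finite extensions of 3--manifold groups is required.

Several of the ingredients have been used in similar ways before. The plan of listing finitely many representations and rejecting the indiscrete or unfaithful ones is that of Casson and Manning \cite{Manning}, who obtain their list from rigidity. Detecting indiscreteness with a Zassenhaus neighbourhood is folklore \cite[Theorem 1.46]{KL}, and our closedness argument is the usual proof of Chuckrow's theorem \cite{Chuckrow,GM}. From \cite{GMW} we keep the use of subgroups of bounded index for the virtually solvable geometries, and of torsion as an obstruction. The Seifert construction is due to Conner and Raymond \cite{CR,LR}, and the deficiency calculation goes back to Epstein \cite{Epstein}. Kuperberg \cite{Kuperberg} searches for hyperbolic structures using Tarski's theorem, much as we do in Lemma \ref{l:re}. What is new here is the way these tools are combined.

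\section{Recognition modulo the word problem}

We identify a class of finitely presentable groups with the set of their finite presentations. The word problem is \emph{uniformly solvable} in a set $\cD$ of finite presentations if one algorithm solves it for every member of $\cD$. Nothing is asked of the algorithm on other presentations.

\begin{definition}[\cite{GMW}]
A class $\cC$ is \emph{recursive modulo the word problem} if, for every set $\cD$ in which the word problem is uniformly solvable, there are recursively enumerable sets $\cX$ and $\cY$ of presentations with $\cX\cap\cD=\cC\cap\cD$ and $\cY\cap\cD=\cD\smallsetminus\cC$.
\end{definition}

Manifolds are connected and may be non-orientable. A closed 3--manifold is \emph{geometric} if it is modelled on one of Thurston's geometries
\[
S^3,\quad S^2\times\bR,\quad \bE^3,\quad \Nil,\quad \Sol,\quad \bH^2\times\bR,\quad \SLt,\quad \bH^3.
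\]
For each geometry $X$, let $\cG_X$ be the class of fundamental groups of closed manifolds modelled on $X$. These eight classes are disjoint \cite[\S4.7]{Thurston}. We write $\cG$ for their union.

\begin{theorem}\label{t:main}
There is an algorithm which takes a finite presentation of a group $G$, asks finitely many questions of the form `is this word trivial in $G$?', and then either reports that $G\notin\cG$ or names the geometry $X$ with $G\in\cG_X$. In particular, $\cG$ and each of the classes $\cG_X$ are recursive modulo the word problem.
\end{theorem}

The second assertion follows from the first. Answer the questions using the uniform solution for $\cD$, and let $\cX$ and $\cY$ consist of the presentations on which the resulting program halts with a positive or a negative verdict, respectively, on the class concerned.

We shall use the following standard description of geometric manifolds. It can be found in Scott's survey \cite[Lemma 3.2, \S4 and Theorem 5.3]{ScottGeom}.

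\begin{theorem}\label{t:scott}
Let $M$ be a closed 3--manifold.
\begin{enumerate}
\item\label{s:suff} If $M$ is Seifert fibred, or is finitely covered by a torus bundle over the circle with hyperbolic monodromy, then $M$ is geometric. (Fibred solid Klein bottles are allowed in a Seifert fibration.)
\item\label{s:sf} If $M$ is modelled on $\bE^3$ or $\Nil$, then $\pi_1M$ has a normal subgroup $Z\cong\bZ$ such that $\pi_1M/Z$ is a discrete cocompact subgroup of $\Isom(\bE^2)$. The same holds for $\bH^2\times\bR$ and $\SLt$, with $\bH^2$ in place of $\bE^2$.
\item\label{s:sol} If $M$ is modelled on $\Sol$, then $\pi_1M$ has a normal subgroup of index at most $8$ of the form $\bZ^2\rtimes_A\bZ$, where $A\in SL_2(\bZ)$ has trace greater than $2$.
\item\label{s:s2r} The groups in $\cG_{S^2\times\bR}$ are $\bZ$, $\bZ\times\bZ/2$ and $\bZ/2*\bZ/2$.
\end{enumerate}
\end{theorem}

\subsection{Outline}
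Section \ref{sec:basic} reduces Theorem \ref{t:main} to finding what we call a \emph{test} for each geometry. Section \ref{sec:actions} gives a criterion for a group to be geometric. The tests are provided by Theorems \ref{t:spherical}, \ref{t:solvable}, \ref{t:seifert} and \ref{t:hyperbolic}. The last two depend on the representations found in Section \ref{sec:reps}.

\section{Basic constructions}\label{sec:basic}

From now on, $G$ is the group given by a finite presentation $P=\langle S\mid R\rangle$, and our algorithms may consult a solution to the word problem in $P$. All finite presentations of $G$ can be listed using Tietze transformations. The subgroups of any given finite index can be listed, with presentations and embeddings in $G$, by the Reidemeister--Schreier process. The word problem in these subgroups is then solvable too.

\subsection{Real algebraic geometry}
We need three classical facts, for which see \cite[Chapters 5 and 11]{BPR}.
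\begin{itemize}
\item (Tarski) First-order sentences about the ordered field $\bR$, with real algebraic parameters, are decidable.
\item (Cylindrical decomposition) Given a first-order formula over $\bQ$ that defines a subset of $\bR^n$, one can compute a finite set of points of this subset, with algebraic coordinates, that meets each of its connected components.
\item (Triangulation) A compact semialgebraic set is semialgebraically homeomorphic to a finite simplicial complex.
\end{itemize}

\subsection{Enumerating geometric groups}

\begin{lemma}\label{l:re}
Each class $\cG_X$ is recursively enumerable.
\end{lemma}

\begin{proof}
If $X\neq\SLt$, put $Y=X$ and $L=\Isom(X)$. If $X=\SLt$, then $X$ covers the unit tangent bundle $Y$ of $\bH^2$, and its isometries descend to $Y$. They form the group $L$ generated by $\Isom(\bH^2)$ and the rotations of the fibres. In every case the descriptions in \cite[\S4]{ScottGeom} exhibit $Y$, $L$ and the action as semialgebraic over $\bQ$. (For $\Nil$, the group $\Nil\rtimes O(2)$ acts polynomially on $\bR^3$. For $\Sol$, use $e^z$ as a coordinate in place of the height $z$.)

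By an \emph{atlas} we mean a finite open cover, with homeomorphisms from its members to open subsets of $Y$, such that each transition map is the restriction of an element of $L$. Let $T$ be a finite connected simplicial complex and $n$ a positive integer. Consider the statement that $T$ has an atlas of at most $n$ charts, the graph of each being defined by a Boolean combination of $n$ polynomial inequalities of degree at most $n$. Quantifying over the coefficients makes this a first-order sentence, so we can decide it. Whenever it holds, $T$ is a closed manifold modelled on $X$, and we list the finite presentations of $\pi_1T$. We do this for all pairs $(T,n)$ in parallel.

It remains to show that every closed manifold $M=X/\Gamma$ occurs. Choose $\delta>0$ so that the coverings $X\to M$ and $X\to Y$ are injective on sets of diameter less than $2\delta$. Take finitely many open sets $W_i\subset X$ of diameter less than $\delta$, whose images $U_i\subset M$ cover $M$ and whose images $W_i'\subset Y$ are semialgebraic. This gives charts $\phi_i\co U_i\to W_i'$. If $U_i$ meets $U_j$, then $W_i$ meets $\gamma W_j$ for some $\gamma\in\Gamma$, and $W_i\cup\gamma W_j$ embeds in both $M$ and $Y$. Hence the transition map is the restriction of $\gamma$ to the semialgebraic set $\gamma^{-1}W_i'\cap W_j'$.

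Now choose continuous functions $\lambda_i\geq0$ on $M$ with positive sum, such that $\lambda_i$ has compact support in $U_i$ and is semialgebraic in the chart $\phi_i$. The map $(\lambda_i,\lambda_i\phi_i)_i$ embeds $M$ in a Euclidean space and is semialgebraic in each chart. Triangulating its image gives a complex homeomorphic to $M$ with a semialgebraic atlas.
\end{proof}

\subsection{Tests}

\begin{definition}
A condition on $P$ is \emph{refutable} if there is a procedure, using the word problem in $P$, that halts exactly when the condition fails. A \emph{test} for a geometry $X$ is a refutable condition that holds whenever $G\in\cG_X$, and that implies $G\in\cG$.
\end{definition}

A decidable condition is refutable. So is the assertion that a decidable condition holds for all words, since we can search for a counterexample. A conjunction or disjunction of finitely many refutable conditions is refutable, even when the finite list has first to be computed from $P$.

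\begin{lemma}\label{l:reduction}
Theorem \ref{t:main} holds if each of the eight geometries has a test.
\end{lemma}

\begin{proof}
The disjunction of the eight tests is refutable, and is equivalent to $G\in\cG$. Run the procedure that refutes it, and at the same time look for $P$ in the eight lists of Lemma \ref{l:re}. Exactly one of these nine processes halts.
\end{proof}

\section{Proper actions on $\bR^3$}\label{sec:actions}

An action is \emph{proper} if each compact set meets its translates by only finitely many group elements. A proper action may have finite kernel, and a proper action of a torsion-free group is free.

\subsection{Deficiency}

\begin{definition}
The group $G$ is \emph{admissible} if it is nontrivial and torsion-free, and none of its finite presentations has more generators than relators.
\end{definition}

Admissibility is refutable: check whether all the generators are trivial, search for a nontrivial element with a trivial positive power, and search through the presentations of $G$.

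\begin{lemma}\label{l:deficiency}
Suppose that $G$ is nontrivial and torsion-free, and acts smoothly and properly on $\bR^3$. Then $M=\bR^3/G$ is compact if and only if $G$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $M$ is compact, and let $C$ be the 2--complex of a presentation of $G$ with $n$ generators and $r$ relators. Take homology with coefficients in $\bZ/2$. Since $M$ is aspherical, $H_1(C)\cong H_1(M)$ and $H_2(C)$ surjects onto $H_2(M)$. By Poincar\'e duality,
\[
n-r=b_1(C)-b_2(C)\leq b_1(M)-b_2(M)=0.
\]

Suppose that $M$ is not compact. Scott's Core Theorem \cite{ScottCore} says that a 3--manifold with finitely generated fundamental group contains a compact 3--dimensional submanifold whose inclusion is an isomorphism on $\pi_1$. Let $N\subset M$ be such a submanifold. As $M$ is covered by $\bR^3$, every sphere in $\partial N$ bounds a ball in $M$ \cite[Theorem 1.1 and Proposition 1.6]{Hatcher}. This ball cannot contain $N$, because $G\neq1$, so we may add it to $N$. Thus we can assume that $\partial N$ contains no spheres. It contains no projective planes either: the nontrivial loop in a two-sided projective plane reverses the orientation of $M$, and so would have order two in $G$. Therefore $\chi(N)=\frac12\chi(\partial N)\leq0$.

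Since $M$ is not compact, $\partial N$ is nonempty, so $N$ is homotopy equivalent to a finite 2--complex with one vertex. This gives a presentation of $G$ with $1-n+r=\chi(N)\leq0$.
\end{proof}

The geometries other than $S^3$ and $S^2\times\bR$ are diffeomorphic to $\bR^3$. Groups of closed aspherical manifolds are torsion-free, so for these six geometries \emph{every group in $\cG_X$ is admissible}.

\subsection{The Seifert construction}

The next lemma is due to Conner and Raymond \cite{CR,LR}. We include the proof.

\begin{lemma}\label{l:construction}
Let $K\cong\bZ^k$ be a normal subgroup of a group $E$, and suppose that $Q=E/K$ acts smoothly and properly on a manifold $B$. Let $V=K\otimes\bR$, and write $g\cdot v$ for the linear action of $E$ on $V$ induced by conjugation. Then $E$ has a smooth proper action on $B\times V$ of the form
\[
g(x,v)=(gx,\ g\cdot v+c(g,x)),
\]
in which each $a\in K$ acts as the translation $(x,v)\mapsto(x,v+a)$.
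\end{lemma}

\begin{proof}
Choose coset representatives $\sigma(q)\in E$ for $q\in Q$, and put $f(g,q)=g\,\sigma(q)\,\sigma(gq)^{-1}\in K$. In additive notation,
\[
f(gh,q)=g\cdot f(h,q)+f(g,hq),\qquad f(a,q)=a\quad\text{for }a\in K.
\]
Because $Q$ acts properly, there is a smooth function $\psi\geq0$ on $B$ whose translates form a locally finite partition of unity. Define
\[
c(g,x)=\sum_{q\in Q}\psi(q^{-1}x)\,f(g,q)\in V.
\]
Averaging the two identities gives $c(gh,x)=g\cdot c(h,x)+c(g,hx)$ and $c(a,x)=a$. So the formula in the statement defines an action, and $K$ acts as claimed. The action is proper because $Q$ acts properly on $B$ and $K$ acts properly on $B\times V$.
\end{proof}

\subsection{A criterion for geometric groups}

\begin{proposition}\label{p:criterion}
Let $G$ be admissible. Suppose that $G$ has a normal subgroup $K\cong\bZ^k$ such that $G/K$ acts properly by isometries on $B=\bE^m$ or $\bH^m$, where $k+m\leq3$. Suppose also that either $k\leq1$, or $k=2$ and some $t\in G$ acts on $K$ with determinant $1$ and trace greater than $2$. Then $G\in\cG$.
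\end{proposition}

\begin{proof}
By Lemma \ref{l:construction}, $G$ acts properly on $B\times V\times\bR^{3-k-m}\cong\bR^3$, trivially on the last factor. The quotient is compact by Lemma \ref{l:deficiency}. Hence $k+m=3$, and $M=(B\times V)/G$ is a closed 3--manifold with fundamental group $G$.

If $k=0$, then $M=B/G$ is Euclidean or hyperbolic.

If $k=1$, the lines $\{x\}\times V$ project to circles in $M$. The stabilizer $G_x$ of $x\in B$ is torsion-free and contains $K$ with finite index, so it is infinite cyclic. For a small disc $D$ centred at $x$, the neighbourhood $(D\times V)/G_x$ of the corresponding circle is the mapping torus of a finite-order isometry of $D$. Thus $M$ is Seifert fibred.

If $k=2$, then $t$ has infinite order in $G/K$, so it acts on the line $B$ as a nontrivial translation. Then $(B\times V)/\langle K,t\rangle$ is a torus bundle with hyperbolic monodromy, and it finitely covers $M$.

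In the last two cases $M$ is geometric by Theorem \ref{t:scott}\eqref{s:suff}.
\end{proof}

\section{Spherical and $S^2\times\bR$ geometry}

For these two geometries we can decide membership directly. Note that the word problem tells us whether a subgroup of finite index is abelian. If it is, its presentation gives its isomorphism type.

\begin{theorem}\label{t:spherical}
There are tests for $S^3$ and for $S^2\times\bR$.
\end{theorem}

\begin{proof}
By Jordan's theorem \cite[Chapter 8]{Raghunathan}, there is an integer $J$ such that each finite subgroup of $O(4)$ has an abelian subgroup of index at most $J$. Check whether $G$ has a finite abelian subgroup of index at most $J$. If not, then $G\notin\cG_{S^3}$. If so, then $G$ is finite, and we find its multiplication table by listing words until no new elements appear. Now $G\in\cG_{S^3}$ exactly when there are matrices $A_g\in O(4)$ with $A_gA_h=A_{gh}$ for all $g,h\in G$ and $\det(A_g-I)\neq0$ for all $g\neq1$. Tarski's theorem decides this.

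The three groups in Theorem \ref{t:scott}\eqref{s:s2r} are exactly the extensions of $\bZ$ by $\bZ/2$. So $G\in\cG_{S^2\times\bR}$ if and only if some subgroup of index two is infinite cyclic, which we can check.
\end{proof}

\section{Euclidean, $\Nil$ and $\Sol$ geometry}

Given a finitely presented group $H$, write $H_1(H;\bZ)\cong\bZ^m\oplus F$ with $F$ finite of order $d$. Let $K$ be the kernel of the resulting map $H\to\bZ^m$. It is a characteristic subgroup of $H$. From a presentation we can compute $m$ and $d$, and decide which words lie in $K$.

\begin{definition}
The group $H$ is \emph{standard} if one of the following holds.
\begin{itemize}
\item[(E)] $m=3$ and $K=1$.
\item[(N)] $m=2$ and $K$ is central.
\item[(S)] $m=1$, $d\geq2$, $K$ is abelian, and
\[
(tat^{-1})(t^{-1}at)=a^{d+2}\quad\text{for all }a\in K,
\]
where $t\in H$ maps to a generator of $H/K$.
\end{itemize}
\end{definition}

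Each alternative asserts a decidable condition for all words, so being standard is refutable.

\begin{lemma}\label{l:hasstandard}
If $G$ lies in $\cG_{\bE^3}$, $\cG_{\Nil}$ or $\cG_{\Sol}$, then $G$ has a standard normal subgroup of index at most $24$.
\end{lemma}

\begin{proof}
In the first two cases, take $Z$ as in Theorem \ref{t:scott}\eqref{s:sf}. The translations have index at most $12$ in the plane crystallographic group $G/Z$. So the elements of $G$ that centralize $Z$ and map to translations form a normal subgroup $H$ of index at most $24$. It is a central extension of $\bZ^2$ by $\bZ$, so
\[
H\cong\langle x,y,z\mid [x,z]=[y,z]=1,\ [x,y]=z^e\rangle
\]
for some $e$. Then (E) holds if $e=0$, and (N) holds otherwise.

In the third case, take $\bZ^2\rtimes_A\bZ$ as in Theorem \ref{t:scott}\eqref{s:sol}. Its subgroup $H=\bZ^2\rtimes_A2\bZ$ is characteristic, and so is normal of index at most $16$ in $G$. The trace $\tau$ of $A^2$ is at least $7$. We have $m=1$, $K=\bZ^2$ and $d=|\det(A^2-I)|=\tau-2$. Since $A^2+A^{-2}=\tau I$, condition (S) holds.
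\end{proof}

\begin{lemma}\label{l:standardkernel}
Let $H$ be standard and torsion-free. In case \textup{(N)}, $K$ is trivial or infinite cyclic. In case \textup{(S)}, $K\cong\bZ^2$ and $t$ acts on $K$ with determinant $1$ and trace $d+2$.
\end{lemma}

\begin{proof}
In case (N), $H$ is generated by its central subgroup $K$ and two elements $x,y$. So $[H,H]=\langle[x,y]\rangle$. This cyclic group has index $d$ in the torsion-free abelian group $K$, which is therefore cyclic.

In case (S), $H=K\rtimes\langle t\rangle$ is finitely generated, so $K$ is a finitely generated $\bZ[t,t^{-1}]$--module. It is annihilated by
\[
p(t)=t^2-(d+2)t+1.
\]
Hence $K$ is finitely generated as a group, and so is free abelian. Since $p(1)=-d$ and $p(-1)=d+4$ are nonzero, $p$ is irreducible over $\bQ$. The characteristic polynomial of $t$ on $K$ is therefore $p^r$ for some $r\geq0$. Finally, $F\cong K/(t-1)K$, which gives $d=|p(1)|^r=d^r$. As $d\geq2$, we conclude that $r=1$.
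\end{proof}

\begin{theorem}\label{t:solvable}
The condition that $G$ is admissible and has a standard normal subgroup of index at most $24$ is a test for each of $\bE^3$, $\Nil$ and $\Sol$.
\end{theorem}

\begin{proof}
The condition is refutable, and Lemma \ref{l:hasstandard} shows that it holds for these geometries. Conversely, suppose that it holds, with standard subgroup $H$. Then $K$ is normal in $G$, and $H/K\cong\bZ^m$ is normal of finite index in $G/K$. Apply Lemma \ref{l:construction} to this pair, with $B$ a point. We obtain a proper affine action of $G/K$ on $\bR^m$ whose linear parts form a finite group. It is isometric for a suitable inner product. By Lemma \ref{l:standardkernel}, the hypotheses of Proposition \ref{p:criterion} are satisfied, so $G\in\cG$.
\end{proof}

\section{Actions on hyperbolic space}\label{sec:reps}

Let $L_3=\Isom(\bH^3)$, regarded as a subgroup of index two in $O(3,1)$. Let $L_2\subset L_3$ consist of the orientation-preserving isometries that preserve a fixed coordinate plane $\bH^2$. Restriction identifies $L_2$ with the whole of $\Isom(\bH^2)$. If $g\neq1$ preserves the orientation of $\bH^3$, then its fixed set $\Fix(g)$ in the sphere at infinity has one or two points.

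We call a representation in $L_n$ \emph{elementary} if its image preserves a set of one or two points in that sphere. A representation with discrete cocompact image in $L_n$ is not elementary. For $n=2,3$, let $R_n$ be the space of non-elementary representations $G\to L_n$. This is a subset of $(L_n)^S$ defined by a first-order formula that we can write down from $P$. So we can compute a finite set
\[
\Sigma_n\subset R_n
\]
of representations with algebraic entries that meets every component of $R_n$.

\subsection{Detecting discreteness}

The Zassenhaus Lemma \cite[Theorem 8.16]{Raghunathan} says that a Lie group has an identity neighbourhood $U$ such that, for each discrete subgroup $\Gamma$, the set $\Gamma\cap U$ lies in a connected nilpotent Lie subgroup. Fix such a neighbourhood in $L_3$ of the form $U=\{g:\|g-I\|<\epsilon\}$, with $\epsilon$ rational. Like $J$, the constant $\epsilon$ is built into our algorithm.

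The identity component of $L_3$ is $PSL_2(\bC)$, in which a connected nilpotent subgroup is conjugate to a group of maps $z\mapsto z+a$ or of maps $z\mapsto az$. Thus, \emph{if $\Gamma\subset L_3$ is discrete, then all nontrivial elements of $\Gamma\cap U$ have the same fixed set.}

\begin{definition}
Let $\rho\in R_n$. An element $g\in G$ is \emph{$\rho$--small} if $\rho(g)\in U$ and $\rho(sgs^{-1})\in U$ for every generator $s\in S$.
\end{definition}

Every element of $\ker\rho$ is $\rho$--small. For $\rho\in\Sigma_n$, we can decide whether a word is $\rho$--small and whether it lies in $\ker\rho$.

\begin{lemma}\label{l:small}
A representation $\rho\in R_n$ has discrete image if and only if every $\rho$--small element lies in $\ker\rho$.
\end{lemma}

\begin{proof}
The $\rho$--small elements form the preimage of an identity neighbourhood, so the condition implies discreteness. Conversely, suppose that $\rho(G)$ is discrete and that $g$ is $\rho$--small with $\rho(g)\neq1$. For each $s\in S$,
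\[
\rho(s)\,\Fix(\rho(g))=\Fix(\rho(sgs^{-1}))=\Fix(\rho(g)).
\]
This makes $\rho$ elementary, a contradiction.
\end{proof}

\subsection{Finding a discrete representation}

We use two more classical results. Selberg's Lemma says that a finitely generated group of real matrices has a torsion-free subgroup of finite index \cite[Chapter 6]{Raghunathan}. Weil's theorem says that if $\Gamma$ is a discrete cocompact subgroup of a connected Lie group, then all representations of $\Gamma$ in that group close enough to the inclusion are faithful with discrete image \cite{Weil} (see also \cite[\S2]{BG}). It holds in the two-component groups $L_n$ as well. Indeed, a nearby representation sends each element of $\Gamma$ to its original component, and the theorem applies to the part of $\Gamma$ in the identity component.

\begin{proposition}\label{p:sample}
Let $Z$ be a normal subgroup of $G$ such that $G/Z$ is isomorphic to a discrete cocompact subgroup of $L_n$. Suppose that either $n=3$ and $Z=1$, or $n=2$ and $Z\cong\bZ$. Then some $\rho\in\Sigma_n$ has kernel $Z$ and discrete image.
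\end{proposition}

\begin{proof}
First, every $\rho\in R_n$ kills $Z$. For if $n=2$ and $Z=\langle z\rangle$, then $\rho(G)$ conjugates $\rho(z)$ to $\rho(z)^{\pm1}$. If $\rho(z)$ were nontrivial, $\rho(G)$ would preserve $\Fix(\rho(z))$.

Let $\Omega\subseteq R_n$ consist of the representations with kernel $Z$ and discrete image. It is nonempty by hypothesis. By Lemma \ref{l:small}, $\rho\in\Omega$ if and only if no element of $G\smallsetminus Z$ is $\rho$--small. For each fixed element, being $\rho$--small is an open condition on $\rho$. Hence $\Omega$ is closed in $R_n$.

Let $\Gamma$ be a torsion-free subgroup of finite index in $G/Z$. It is the fundamental group of a closed aspherical $n$--manifold, so $H_n(\Gamma;\bZ/2)\neq0$. For any $\rho\in\Omega$, the aspherical $n$--manifold $\bH^n/\rho(\Gamma)$ has the same homology, and so is compact. Thus $\rho(G)$ is cocompact, and Weil's theorem for $G/Z$ shows that $\Omega$ is open in $R_n$.

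Therefore $\Omega$ contains a component of $R_n$, and so it meets $\Sigma_n$.
\end{proof}

\section{Seifert fibred manifolds over hyperbolic orbifolds}

\begin{theorem}\label{t:seifert}
The following is a test for $\bH^2\times\bR$ and for $\SLt$. The group $G$ is admissible, and there is a representation $\rho\in\Sigma_2$ whose kernel $K$ has these properties.
\begin{enumerate}
\item\label{k:discrete} $K$ contains every $\rho$--small element.
\item\label{k:central} $K$ is abelian and commutes with $g^2$ for every $g\in G$.
\item\label{k:rank} For every subgroup $H$ of finite index in $G$, each homomorphism $f\co H\to\bZ$ is either trivial or injective on $H\cap K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Properties \eqref{k:discrete} and \eqref{k:central} assert decidable conditions for all words. To refute \eqref{k:rank}, search for $H$, $f$ and elements $a,b\in H\cap K$ with $a\neq1$, $f(a)=0$ and $f(b)\neq0$. Since $\Sigma_2$ is finite, the whole condition is refutable.

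Suppose that $G$ has one of the two geometries. By Theorem \ref{t:scott}\eqref{s:sf} and Proposition \ref{p:sample}, some $\rho\in\Sigma_2$ has discrete image and infinite cyclic kernel. Then \eqref{k:discrete} holds by Lemma \ref{l:small}, while \eqref{k:central} and \eqref{k:rank} hold for any infinite cyclic normal subgroup.

Conversely, suppose that the condition holds. By \eqref{k:discrete} and Lemma \ref{l:small}, $G/K$ acts properly by isometries on $\bH^2$. In view of Proposition \ref{p:criterion}, it suffices to show that $K\cong\bZ^k$ with $k\leq1$.

The squares in a finitely generated group generate a subgroup of finite index. So by \eqref{k:central} and Selberg's Lemma, $G$ has a subgroup $H$ of finite index that contains $K$ as a central subgroup, with $H/K$ torsion-free. Then $H/K$ is the fundamental group of the aspherical surface $F=\bH^2/\rho(H)$. It is finitely generated, and hence finitely presented. It follows that $K$ is the normal closure in $H$ of a finite set. Being central and torsion-free, $K$ is isomorphic to $\bZ^k$ for some $k$.

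The five-term homology sequence of this central extension contains the exact sequence
\[
H_2(F;\bQ)\longrightarrow K\otimes\bQ\longrightarrow H_1(H;\bQ),
\]
whose first term has dimension at most one. If $k\geq2$, then the second map is nonzero, so some homomorphism $H\to\bZ$ is nontrivial on $K$. It cannot be injective on $K$, and this contradicts \eqref{k:rank}. Hence $k\leq1$.
\end{proof}

\section{Hyperbolic geometry}

\begin{theorem}\label{t:hyperbolic}
The following is a test for $\bH^3$. The group $G$ is admissible, and for some $\rho\in\Sigma_3$ no nontrivial element of $G$ is $\rho$--small.
\end{theorem}

\begin{proof}
The condition is refutable, since $\Sigma_3$ is finite and we can search for nontrivial $\rho$--small elements. By Lemma \ref{l:small}, there are no such elements exactly when $\rho$ is faithful with discrete image. If $G\in\cG_{\bH^3}$, then $G$ is admissible and Proposition \ref{p:sample} provides such a $\rho$. Conversely, if the condition holds, then $G\in\cG$ by Proposition \ref{p:criterion} with $K=1$.
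\end{proof}

Every geometry now has a test, and Theorem \ref{t:main} follows from Lemma \ref{l:reduction}.

\end{document}
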